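\documentclass[a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]

\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\Re{\mathrm{Re}\,}
\def\LL{{L^2(\Om)}}
\def\CC{\mathcal C}

\numberwithin{equation}{section}

\title{\Large\bf\boldmath A short proof of well-posedness and analyticity for multi-term time-fractional diffusion equations with $x$-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Huang and Yamamoto on the unique existence, the smoothing estimate and the time analyticity of the mild solution to a multi-term time-fractional diffusion equation with convection and $x$-dependent coefficients. One Neumann series solves the Laplace-transformed problem for large values of the parameter, and one Hankel integral then gives the solution in the whole right half-plane. No successive approximations in time, Gronwall inequality or estimates of Mittag-Leffler functions are used. The same proof covers coefficients that are only bounded and reaches the endpoint space $H^2(\Om)$.
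\end{abstract}

\section{Introduction}

Transport in heterogeneous media often shows memory effects, which are modelled by time derivatives of fractional order (e.g., Metzler and Klafter \cite{MK00}). For $0<\al<1$, the Caputo derivative is
$$
\partial_t^\al g(t)=\frac1{\Gamma(1-\al)}\int_0^t(t-\tau)^{-\al}g'(\tau)\,\d\tau .
$$
When several orders act together, with weights that vary in space, one is led to the initial-boundary value problem
\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
&\sum_{j=1}^\ell q_j(x)\partial_t^{\al_j}u=-\mathcal Au+B(x)\cdot\nabla u+b(x)u,&\quad&(x,t)\in\Om\times(0,T),\\
&u(x,0)=a(x),&&x\in\Om,\\
&u(x,t)=0,&&(x,t)\in\partial\Om\times(0,T).
\end{alignedat}
\right.
\end{equation}
Throughout, $\Om\subset\mathbb R^d$ is a bounded domain of class $C^2$, $q_1=1$ and $0<\al_\ell<\dots<\al_1<1$. The operator $\mathcal A=-\sum_{i,k}\partial_i(a_{ik}\partial_k\,\cdot\,)$ is uniformly elliptic, with real coefficients $a_{ik}=a_{ki}\in C^1(\overline\Om)$. No sign is prescribed for $q_2,\dots,q_\ell$ or $b$.

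If $B=0$ and the weights are positive constants, the variables can be separated. See Sakamoto and Yamamoto \cite{SY11} for one term, and Luchko \cite{L11} and Li, Liu and Yamamoto \cite{LLY15} for several. Beckers and Yamamoto \cite{BY13} allowed variable weights when $B=0$ and $\al_1+\al_\ell>1$. The general case is the main theorem of Li, Huang and Yamamoto \cite[Theorem 2.3]{LHY}. They construct successive approximations in a complex sector and bound them by iterated fractional integrals. They then sum a multinomial majorant, determine its growth by residues, and obtain analyticity by a further induction. Successive approximations also give the analyticity in the presence of convection in Kian, Li, Liu and Yamamoto \cite{KLLY}. A treatment of the non-symmetric multi-term problem in fractional Sobolev spaces in time is found in Yamamoto \cite[\S6.5]{Y22}.

The works closest in method to this paper represent the solution by a contour integral. Kian, Soccorsi and Yamamoto \cite{KSY18} do so for a variable order, and Kian \cite{K21} for several orders with variable weights. In both, the elliptic operator is self-adjoint and the weights are bounded below by a positive constant. This positivity gives a resolvent estimate in the cut plane, and the formula in \cite{KSY18} is derived by regularizing a Bromwich integral and deforming its path. A contour integral is also used in \cite[\S3.2]{LHY} to study the long-time behavior, after the solution has been constructed and under the conditions $B=0$, $b\le0$, $q_j\ge0$.

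In this paper we prove the full theorem of \cite{LHY} directly from a contour integral. Two observations make the proof short.
\begin{itemize}
\item The transformed problem has to be solved only for large values of the Laplace variable $s$. There the convection and all the lower fractional derivatives together are a small perturbation of $s^{\al_1}+\mathcal A$. If this perturbation is placed to the left of the resolvent, it is estimated in $\LL$ alone, so neither the sign nor the smoothness of the coefficients matters.
\item Since $\al_1<1$, that estimate holds up to both edges of the negative axis. A Hankel integral along these edges converges for every $z$ with $\Re z>0$, which gives analyticity in the whole half-plane at once.
\end{itemize}
The tools are classical. Lemma \ref{lem-inv} below is a form of the inversion theorem for Laplace transforms that are holomorphic in a sector (Arendt, Batty, Hieber and Neubrander \cite[\S2.6]{ABHN}, Pr\"uss \cite[Theorem 0.1]{P93}), and we use it as an operational calculus in the manner of Lubich \cite{Lu88}. The Neumann series is the usual perturbation argument for analytic semigroups and resolvent families (Pazy \cite[\S3.2]{P83}, \cite[Chapter 2]{P93}). Our contribution is the reduction of the theorem to these two tools, and we prove both in the form needed.

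Section \ref{sec-main} recalls the notion of mild solution and states the results. The proofs occupy Section \ref{sec-forward}, and Section \ref{sec-rem} contains some closing comments.

\section{Mild solution and main results}\label{sec-main}

All spaces are complex. We write $(\cdot,\cdot)$ for the inner product of $\LL$, and $\|\cdot\|$ for its norm and for the operator norm on it. Let $A$ be the realization of $\mathcal A$ with $D(A)=H^2(\Om)\cap H_0^1(\Om)$. It is self-adjoint, with an orthonormal basis of eigenfunctions $\phi_n$ and eigenvalues $0<\la_1\le\la_2\le\cdots$. We use the standard facts that $D(A^{1/2})=H_0^1(\Om)$ and that $D(A^\ga)$ is continuously embedded in $H^{2\ga}(\Om)$ for $0\le\ga\le1$. Put
$$
\al=\al_1,\qquad L=B\cdot\nabla+b,\qquad \om_\mu(t)=\frac{t^{\mu-1}}{\Gamma(\mu)},\qquad (f*g)(t)=\int_0^tf(t-r)g(r)\,\d r .
$$
With the Mittag-Leffler function $E_{\al,1}(z)=\sum_{k\ge0}z^k/\Gamma(\al k+1)$, define
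$$
S(t)a=\sum_{n=1}^\infty E_{\al,1}(-\la_nt^\al)(a,\phi_n)\phi_n,\qquad P=-A^{-1}S',\qquad K_j=(P*\om_{1-\al_j})'\quad(j\ge2).
$$
That these operators are well defined for $t>0$ is part of \eqref{kernels} below.

\begin{defi}[Mild solution, {\cite[Definition 2.2]{LHY}}]\label{def-mild}
Let $a\in\LL$. A mild solution to \eqref{ibvp} is a function $u\in C([0,T];\LL)\cap C((0,T];H_0^1(\Om))$ such that
\begin{equation}\label{mild}
u=Sa+P*Lu+\sum_{j=2}^\ell\Big\{(P*\om_{1-\al_j})q_ja-K_j*q_ju\Big\}\quad\mbox{on }(0,T],
\end{equation}
where the convolutions are Bochner integrals in $\LL$.
\end{defi}

\begin{rem}\rm
To compare \eqref{mild} with \cite{LHY}, write
$$
(P*\om_{1-\al_j})(t)=\frac{t^{1-\al_j}}{\Gamma(1-\al_j)}\int_0^1P\big((1-\xi)t\big)\xi^{-\al_j}\,\d\xi
$$
and differentiate under the integral sign. This is allowed because $\|P(t)\|+t\|P'(t)\|=O(t^{\al-1})$ as $t\to0$, by \eqref{kernels} and \eqref{inv-est}. The two resulting terms of $-K_j*q_ju$ are the two double integrals of \cite{LHY}. Thus \eqref{mild} is equation (3.1) there, which is the equation solved in that paper. (In its earlier form (2.5), the sign of the term containing $q_ja$ is misprinted.)
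\end{rem}

\begin{thm}\label{thm-main}
Let $q_2,\dots,q_\ell,b\in L^\infty(\Om)$, $B\in(L^\infty(\Om))^d$ and $T>0$. For every $a\in\LL$, problem \eqref{ibvp} has exactly one mild solution $u$. It satisfies $u(0)=a$ and extends to a holomorphic function on $\{z\in\mathbb C;\ \Re z>0\}$ with values in $H^2(\Om)\cap H_0^1(\Om)$. Moreover, for $0\le\ga\le1$,
\begin{equation}\label{main-est}
\|u(t)\|_{H^{2\ga}(\Om)}\le Ct^{-\al_1\ga}\e^{Ct}\|a\|,\qquad t>0 .
\end{equation}
\end{thm}

The constants $C$ may depend on $\ga$, $\Om$, the orders and the coefficients, but never on $t$, $T$, $s$ or $a$. Theorem \ref{thm-main} contains \cite[Theorem 2.3]{LHY}, where $q_j\in W^{2,\infty}(\Om)$ and $\frac12\le\ga<1$. Integrating the $p$-th power of \eqref{main-est} with $\ga=1$ gives the following statement, which is proved separately in \cite[Theorem 2.4]{LHY} for $p<\min\{2,1/\al_1\}$.

\begin{coro}[$H^2(\Om)$-regularity]
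For $1\le p<1/\al_1$, the mild solution belongs to $L^p(0,T;H^2(\Om)\cap H_0^1(\Om))$, with norm at most $C_{p,T}\|a\|$.
\end{coro}

\section{Forward problem}\label{sec-forward}

Section \ref{sec-inv} sets up the inversion formula, and Section \ref{sec-proof} applies it to \eqref{ibvp}. About Laplace transforms we assume only that they are injective and turn convolutions into products (\cite[\S\S1.6--1.7]{ABHN}).

\subsection{Inversion along a Hankel contour}\label{sec-inv}

For $\rho\ge1$, let
$$
\Sigma=\{s=r\e^{\i\theta};\ r\ge\rho,\ |\theta|\le\pi\},
$$
where the edges $\theta=\pm\pi$ are regarded as distinct and $s^\mu=r^\mu\e^{\i\mu\theta}$. For $r\ge\rho$, the contour $\CC_r$ comes from infinity along $\theta=-\pi$, runs counterclockwise around $|s|=r$, and returns along $\theta=\pi$.

Let $X$ be a Banach space and $m\in\mathbb R$. We say that $F:\Sigma\to X$ has \emph{order $m$} if it is continuous on $\Sigma$, holomorphic in the interior, and $\|F(s)\|_X\le N|s|^m$ for some $N$. For such $F$ we put
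$$
F^\vee(z)=\frac1{2\pi\i}\int_{\CC_r}\e^{sz}F(s)\,\d s,\qquad\Re z>0 .
$$

\begin{lem}\label{lem-inv}
{\rm(i)} $F^\vee$ does not depend on $r$, is holomorphic for $\Re z>0$, and satisfies $(F^\vee)'=(sF)^\vee$ and
\begin{equation}\label{inv-est}
\|F^\vee(t)\|_X\le C_mN\,t^{-m-1}\e^{2\rho t},\qquad t>0 .
\end{equation}

{\rm(ii)} For $t>0$ and $\mu>0$ we have $(s^{-\mu})^\vee=\om_\mu$. If $F$ and $G$ have negative order, and $F$ is a scalar or a bounded operator acting on the values of $G$, then $(FG)^\vee=F^\vee*G^\vee$.
\end{lem}

\begin{proof}
(i) Independence of $r$ is Cauchy's theorem. On the edges $|\e^{sz}|=\e^{-|s|\Re z}$, so we may differentiate under the integral sign when $\Re z>0$. For the estimate, put $\kappa=1+\rho t$, take $r=\kappa/t$ and use $st$ as the variable of integration. The circle and the two edges give
$$
\|F^\vee(t)\|_X\le Nt^{-m-1}\Big(\kappa^{m+1}\e^\kappa+\frac1\pi\int_1^\infty x^m\e^{-x}\,\d x\Big)\le C_mNt^{-m-1}\e^{2\rho t}.
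$$

(ii) Let $m<0$ and $\sigma>\rho$. Since $|s|^m/(\sigma-\Re s)$ is integrable on $\CC_\rho$, Fubini's theorem gives
$$
\int_0^\infty\e^{-\sigma t}F^\vee(t)\,\d t=\frac1{2\pi\i}\int_{\CC_\rho}\frac{F(s)}{\sigma-s}\,\d s=F(\sigma).
$$
The last equality is Cauchy's formula: a closing circle of radius $r$ contributes $O(r^m)\to0$. Hence the two sides of each identity in (ii) have the same Laplace transform. They are continuous for $t>0$, so they agree.
\end{proof}

\subsection{Unique existence and analyticity of the mild solution}\label{sec-proof}

Set
$$
R(s)=(s^\al+A)^{-1},\qquad Q(s)=\sum_{j=1}^\ell s^{\al_j}q_j,\qquad V(s)=L-\sum_{j=2}^\ell s^{\al_j}q_j,
$$
$$
M(s)=A-L+Q(s)=s^\al+A-V(s).
$$
The formal Laplace transform of \eqref{ibvp} is $M(s)U=s^{-1}Q(s)a$. Let $\be>0$ be the smallest of the numbers $\al/2$ and $\al-\al_j$ ($j\ge2$).

\begin{lem}\label{lem-res}
There is $\rho\ge1$ such that $M(s):D(A)\to\LL$ is invertible for all $s\in\Sigma$, and
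\begin{equation}\label{res}
M(s)^{-1}=R(s)\big(I+O(|s|^{-\be})\big),\qquad\|A^\ga R(s)\|\le C|s|^{\al\ga-\al}\quad(0\le\ga\le1).
\end{equation}
Here the $O$-term is measured in the operator norm of $\LL$.
\end{lem}

\begin{proof}
For $\la>0$ and $s=r\e^{\i\theta}$ with $|\theta|\le\pi$,
$$
|s^\al+\la|\ge\Re\big(\e^{-\i\al\theta/2}(s^\al+\la)\big)\ge\cos\frac{\al\pi}2\,(r^\al+\la)\ge\cos\frac{\al\pi}2\;r^{\al-\al\ga}\la^\ga .
$$
Taking $\la=\la_n$ gives the bound for $A^\ga R$. Since $\|Lv\|\le C\|A^{1/2}v\|$, the cases $\ga=\frac12$ and $\ga=0$ yield
$$
\|V(s)R(s)\|\le C|s|^{-\al/2}+C\sum_{j=2}^\ell|s|^{\al_j-\al}\le C|s|^{-\be},\qquad|s|\ge1 .
$$
Choose $\rho$ so that the right-hand side is at most $\frac12$ on $\Sigma$. As $M=(I-VR)(s^\al+A)$, we obtain $M^{-1}=R\sum_{k\ge0}(VR)^k$.
\end{proof}

We fix this $\rho$. As operators from $\LL$ to $D(A)$, both $R$ and $M^{-1}$ are continuous on $\Sigma$ and holomorphic inside, because they are inverses of such functions.

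The kernels in \eqref{mild} are themselves Hankel integrals:
\begin{equation}\label{kernels}
S=(s^{\al-1}R)^\vee,\qquad P=R^\vee,\qquad P*\om_{1-\al_j}=(s^{\al_j-1}R)^\vee,\qquad K_j=(s^{\al_j}R)^\vee .
\end{equation}
For the first identity, expand $s^{\al-1}/(s^\al+\la_n)=\sum_{k\ge0}(-\la_n)^ks^{-\al k-1}$ on a contour $\CC_r$ with $r^\al>\la_n$. Termwise integration gives the series of $E_{\al,1}(-\la_nt^\al)$. Next, $1^\vee=\om_1'=0$, so $S'=(s^\al R)^\vee=(I-AR)^\vee=-(AR)^\vee$. This is the second identity, and the other two follow from it by Lemma \ref{lem-inv}.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Define
\begin{equation}\label{sol}
U(s)=s^{-1}M(s)^{-1}Q(s)a,\qquad u(z)=U^\vee(z)=\frac1{2\pi\i}\int_{\CC_\rho}\e^{sz}U(s)\,\d s .
\end{equation}
By \eqref{res} and $Q(s)=s^\al(I+O(|s|^{-\be}))$,
\begin{equation}\label{U}
U(s)=s^{\al-1}R(s)\big(I+O(|s|^{-\be})\big)a .
\end{equation}

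\smallskip\noindent\emph{Analyticity and the estimate.}
By \eqref{res} and \eqref{U}, $U$ has order $\al\ga-1$ in $D(A^\ga)$ for $0\le\ga\le1$, with $N\le C\|a\|$. Lemma \ref{lem-inv}(i) shows that $u$ is holomorphic for $\Re z>0$ with values in $D(A)$, and it gives \eqref{main-est}.

\smallskip\noindent\emph{The initial value.}
By \eqref{U}, $U-s^{\al-1}Ra$ has order $-1-\be$ in $\LL$, so $\|u(t)-S(t)a\|=O(t^\be)$ as $t\to0$. The operators $S(t)$ are uniformly bounded for $0<t\le1$, because $s^{\al-1}R$ has order $-1$. Since $S(t)\phi_n\to\phi_n$ for each $n$, it follows that $S(t)a\to a$. Thus $u\in C([0,T];\LL)$ with $u(0)=a$.

\smallskip\noindent\emph{The integral equation.}
Applying $R$ to $(s^\al+A)U=s^{-1}Qa+VU$, we get
$$
U=s^{\al-1}Ra+R\,(LU)+\sum_{j=2}^\ell\Big\{s^{\al_j-1}Rq_ja-(s^{\al_j}R)(q_jU)\Big\}.
$$
The factors $R$, $LU$, $s^{\al_j}R$ and $q_jU$ have the negative orders $-\al$, $\frac\al2-1$, $\al_j-\al$ and $-1$. By Lemma \ref{lem-inv}(ii) and \eqref{kernels}, applying $\vee$ to this identity gives exactly \eqref{mild}.

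\smallskip\noindent\emph{Uniqueness.}
Let $w$ be the difference of two mild solutions, so that
\begin{equation}\label{w}
w=P*Lw-\sum_{j=2}^\ell K_j*q_jw\quad\mbox{on }(0,T].
\end{equation}
Put $W=1*w$ and $h=\sum_{j=1}^\ell\om_{1-\al_j}*q_jw$. Both belong to $C([0,T];\LL)$ and vanish at $0$. We first recover the integrated form of the differential equation:
\begin{equation}\label{W}
W\in C([0,T];D(A)),\qquad(A-L)W+h=0 .
\end{equation}

On the $n$-th Fourier coefficient, $P$ acts as multiplication by $p_n=((s^\al+\la_n)^{-1})^\vee$. The function $(Lw,\phi_n)$ is continuous on $(0,T]$. It is also integrable near $0$, because the integral $(p_n*(Lw,\phi_n))(t)$ exists and the nonzero analytic function $p_n$ does not vanish at some $t\in(0,T]$. Convolve the $n$-th coefficient of \eqref{w} with $\om_{1-\al}+\la_n=((s^\al+\la_n)/s)^\vee$. By Lemma \ref{lem-inv}(ii) and \eqref{kernels}, the result is
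$$
\la_n(W(t),\phi_n)+(h(t),\phi_n)=\int_0^t(Lw(r),\phi_n)\,\d r .
$$
Subtract these identities at $t$ and at $\tau\in(0,t)$. They show that $y=\int_\tau^tw(r)\,\d r\in H_0^1(\Om)$ belongs to $D(A)$ and solves $(A-L)y=h(\tau)-h(t)$, that is,
$$
y=M(\rho)^{-1}\big(Q(\rho)y+h(\tau)-h(t)\big).
$$
Letting $\tau\to0$ in $\LL$ gives $W=M(\rho)^{-1}(Q(\rho)W-h)$, which is \eqref{W}.

Integrated once more, \eqref{W} reads
$$
0=1*(A-L)W+\sum_{j=1}^\ell\om_{1-\al_j}*q_jW=(s^{-1}M)^\vee*W .
$$
Now $s^{-1}M$ has order $\al-1<0$ as an operator from $D(A)$ to $\LL$, and $M^{-1}$ has order $-\al<0$ as an operator on $\LL$. Convolving on the left with $(M^{-1})^\vee$ therefore gives $(s^{-1})^\vee*W=1*W=0$. Hence $w=0$.
\end{proof}

\begin{rem}\rm
For real coefficients and real $a$, uniqueness shows that $u(t)$ is real for $t>0$. Also, applying $\vee$ to $Q(s)(U-s^{-1}a)=-(A-L)U$ gives
$$
\sum_{j=1}^\ell q_j\frac{\d}{\d t}\big(\om_{1-\al_j}*(u-a)\big)=-Au+Lu\quad\mbox{in }\LL\mbox{ for every }t>0 .
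$$
So $u$ solves the differential equation in \eqref{ibvp}, with the usual extension of the Caputo derivative to functions that need not be absolutely continuous at $t=0$.
\end{rem}

\section{Concluding remarks}\label{sec-rem}

We have shown that existence, the smoothing estimate, analyticity and uniqueness for \eqref{ibvp} all follow from the inequality $\|V(s)R(s)\|\le C|s|^{-\be}$ and the inversion formula. The exponential factor in \eqref{main-est} comes from the radius $\rho$ beyond which the Neumann series converges, and the power of $t$ comes from the order of $U$. The long-time asymptotics and the inverse problem studied in \cite{LHY} depend on the behavior of $U(s)$ as $s\to0$ under additional sign conditions, and we have not revisited them. The proof uses in an essential way that the coefficients do not depend on $t$.

\end{document}
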